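# Vertices of minimum degree in minimal $k$-extendable bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mallik, Diwan and Kothari characterized the minimal 1-extendable bipartite graphs with the fewest vertices of degree two. They conjectured two lower bounds on the number of vertices of degree $k+1$ in a minimal $k$-extendable bipartite graph. We decide both conjectures for every $k$: the first holds exactly when $k\le2$, and the second exactly when $k\le4$. For $k=2$ we characterize all extremal graphs in terms of trees. For $k\ge5$ we improve the known bounds by terms of the optimal order in $k$.

## 1. Introduction

A connected graph on at least $2k+2$ vertices is *$k$-extendable* if it has a matching of size $k$ and every such matching extends to a perfect matching. It is *minimal* if deleting any edge destroys this property. A 2-extendable bipartite graph is a *brace*. Throughout, $G$ is a minimal $k$-extendable bipartite graph with $n$ vertices and $m$ edges. Its minimum degree is $k+1$, and $s$ denotes the number of vertices of that degree.

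### Known results

For $k=1$, the work of Lovász and Plummer [7] gives $s\ge2(m-n+2)$. The main theorem of Mallik, Diwan and Kothari [1] says that equality holds exactly when $G$ consists of two copies of a tree without vertices of degree two, with corresponding leaves joined. For general $k$ they conjectured

$$(2k-1)s\ge 2(m-n+2k),\tag{C1}$$
$$s\ge n/2+2.\tag{C2}$$

They constructed graphs attaining both bounds from $2k$ copies of one tree, and suggested that there are no other extremal graphs.

The best previous bounds for general $k$ are $s\ge(kn+2)/(2k+1)$, due to Lou [2], and $s\ge(m-n+1)/k$ [1]. For $k=2$, Zhang, Feng and Zhou [3] recently proved
$$s\ge\max\{n/2+1,\ (m-n+5)/2\}.$$
A third conjecture of [1], on the maximum of $m$, holds by [7] for $k=1$, by [5] for $k=2$, and by He [4] for $k\ge3$.

### New results

Let $T$ be a tree with at least three vertices and no vertex of degree two. For $i=1,\dots,4$, obtain $T_i$ from $T$ by contracting some (possibly no) edges between non-leaves, so that every non-leaf of $T_i$ has degree at least four. Properly colour the non-leaves of each $T_i$ with colours $A$ and $B$. The four images of a non-leaf $w$ of $T$ form the *bag* of $w$. We require every bag to have two vertices of each colour.

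Take the disjoint union of the $T_i$ with their leaves deleted. For each leaf of $T$, with neighbour $w$, add a new edge $uv$ with $u\in A$ and $v\in B$. Join each of $u,v$ to the two vertices of the opposite colour in the bag of $w$. Let $\mathcal T$ be the class of graphs so obtained.

**Theorem A.** *Let $k=2$. Then $3s\ge2(m-n+4)$, and the minimal braces attaining equality are exactly the members of $\mathcal T$. Also $s\ge n/2+2$, with equality exactly for the members of $\mathcal T$ obtained, without contractions, from a tree whose non-leaves all have degree four.*

The examples of [1] are those without contractions, and $\mathcal T$ is strictly larger. For instance, let $T$ have two non-leaves, each adjacent to three leaves, and contract the middle edge in exactly two copies. This gives $(n,m,s)=(18,32,12)$.

**Theorem B.** *If $k\in\{3,4\}$, then $s\ge n/2+2$ and $(2k-1)s\ge2(m-n)+2k+1$. If $k\ge5$, then*
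$$m-n\le\Big(k-\frac2{k+1}\Big)s,\qquad n\le\Big(2+\frac{k-3}{k(k+1)}\Big)s.$$

**Theorem C.** *For every $k\ge3$, some $G$ has $(2k-1)s=2(m-n)+2k+4$. For every $k\ge5$, each of the following holds for arbitrarily large $G$:*
$$m-n=\Big(k-\frac3{k+2}\Big)s-2k,\qquad n\ge\Big(2+\frac{k-4}{k(k+6)}\Big)s-8.$$

Thus (C1) holds if and only if $k\le2$, and (C2) holds if and only if $k\le4$. For $k\ge5$ both fail by an amount linear in $n$. We do not determine the best additive constant in the second bound for $k=3,4$, nor the exact coefficients for $k\ge5$.

We use the standard technique of uncrossing pairs of sets, as in Frank and Jordán [8]. The certificates below go back to Lou [2], and the disjointness in Lemma 1 appears in [4] and, for braces, in [10]. The main new tools are Lemmas 3 and 7.

## 2. Certificates

Let $k\ge2$. The graph $G$ is simple. Let $A,B$ be its colour classes and put $\nu=|A|=|B|$. Every statement has a *mirror*, obtained by exchanging $A$ and $B$.

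A vertex is *small* if it has degree $k+1$, and *large* otherwise. Let $S$ and $L$ be the sets of small and large vertices, and write $S_A=S\cap A$, and so on. We use two known theorems.

**Plummer [6].** A bipartite graph with $|A|=|B|=\nu\ge k+1$ is $k$-extendable if and only if every nonempty $X\subseteq A$ has $N(X)=B$ or $|N(X)|\ge|X|+k$. Equivalently, $|X|+|Y|\le\nu-k$ whenever $X\subseteq A$ and $Y\subseteq B$ are nonempty and no edge joins them.

**Lou [2].** The graph $F=G[L]$ is a forest, and $|S_A|,|S_B|\ge k+1$.

We also write $F$ for the edge set of this forest, and $c$ for its number of components. Let $I$ be the set of small vertices with no small neighbour. For $v\in S\setminus I$, let $x(v)$ be its number of small neighbours minus one. Put $x(v)=0$ for all other vertices, and extend $x$ additively to sets. Let $e(S)$ be the number of edges of $G[S]$, and define
$$\Phi=(2k-1)s-2(m-n),\qquad \rho=\sum_{v\in L}(d(v)-k-2).$$
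Then (C1) says that $\Phi\ge4k$. Counting edges gives $m-n=ks-e(S)-c$. Together with the degree sum, this yields
$$\Phi=2e(S)+2c-s=x(S)-|I|+2c=k(2s-n)-\rho.\tag{1}$$

For $X\subseteq A$ and $Y\subseteq B$, let $e(X,Y)$ count the edges between them, and put
$$f(X,Y)=e(X,Y)+\nu-|X|-|Y|,\qquad g=f(S_A,S_B).$$
Since $|F|=n-s-c$, we have
$$\Phi=2g-|F|+c.\tag{2}$$

Note that $f(X,\emptyset)=\nu-|X|$ and $f(\{a\},Y)\ge d(a)-1$. Moreover,
$$f(X,Y)\ge k\quad\text{whenever }X,Y\ne\emptyset.\tag{3}$$
Indeed, deleting from $X$ a vertex with a neighbour in $Y$ does not increase $f$. So we may assume that $|X|=1$ or $e(X,Y)=0$, and both cases are clear.

Counting each edge on both sides gives
$$\begin{aligned}f(X,Y)+f(X',Y')={}&f(X\cap X',Y\cup Y')+f(X\cup X',Y\cap Y')\\&+e(X\setminus X',Y\setminus Y')+e(X'\setminus X,Y'\setminus Y).\end{aligned}\tag{4}$$

A nonempty $Z\subseteq A$ is *tight* if $|N(Z)|=|Z|+k$ and $Z^\circ:=B\setminus N(Z)$ is nonempty. Then $f(Z,Z^\circ)=k$.

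A *certificate* of an edge $e=ab$, with $a\in A$, is a pair $(X,Y)$ such that $|X|+|Y|=\nu-k+1$ and $e$ is the only edge between $X$ and $Y$. We call $X$ an *$A$-side* and $Y$ a *$B$-side* of $e$. By minimality and (3), every edge has a certificate.

If $e\in F$, then $|X|,|Y|\ge2$, because $a$ and $b$ are large. Plummer's theorem then gives $N(X-a)=B\setminus Y$, and both $X-a$ and $X$ are tight. In particular, shrinking one side of $e$ enlarges the other.

An edge of $F$ is *bad* if it has a side contained in $L$, and *good* otherwise. Let $t$ be the number of bad edges and $F^+$ the set of good edges.

**Lemma 1.** *Let $(X,Y)$ and $(X',Y')$ be certificates of distinct edges at a large vertex $a\in A$. Then $Y\cap Y'=\emptyset$, $|X\cup X'|>\nu-k$ and $|Y'|<|X|$.*

*Proof.* We have $f(X\cap X',Y\cup Y')\ge k+1$. If $X\cap X'=\{a\}$, this holds because $a$ is large. Otherwise, deleting $a$ lowers $f$ by one and (3) applies.

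By (4), $f(X\cup X',Y\cap Y')<k$, which gives the first two claims. Finally, $|X|+|X'|-1\ge\nu-k+1=|X'|+|Y'|$. ∎

Call $(X,Y)$ and $(X',Y')$ *compatible* if $X\cap X'=\emptyset$, or $Y\cap Y'\ne\emptyset$, or $|X\cup X'|\le\nu-k$.

**Lemma 2.** *Let $(X,Y)$ be a certificate of $e=ab\in F$. Let $(X',Y')$ be a certificate of another edge $a'b'\in F$, or the pair $(Z,Z^\circ)$ of a tight set. Suppose that the pairs are compatible and $X\cap X'\ne\emptyset$. Then $e$ has the certificate*
$$((X\cap X')-a',\,Y\cup Y')\ \text{ if }a\in X',\qquad (X\cup X',\,(Y\cap Y')-b')\ \text{ if }a\notin X'.$$
*In the case of a tight set, nothing is deleted.*

*Proof.* Both values of $f$ on the right of (4) are at least $k$. So both equal $k$, and the last two terms vanish. Hence $e$ is spanned by $(X\cap X',Y\cup Y')$ if $a\in X'$, and by $(X\cup X',Y\cap Y')$ otherwise.

The only other edge that these pairs can span is $a'b'$. By Lemma 1 and its mirror, $a'\ne a$ and $b'\ne b$. The indicated deletion removes $a'b'$, if present, without changing $f$. ∎

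**Lemma 3.** *Let the edges $e=a_eb_e$ of a set $D\subseteq F$ have pairwise compatible certificates $(X_e,Y_e)$, with each $X_e$ an inclusion-minimal side of $e$.*

(a) *If $e\ne e'$ and $a_e\in X_{e'}$, then $X_e\subseteq X_{e'}-a_{e'}$. In particular, the vertices $a_e$ are distinct.*

(b) *If $U\subseteq S_A$ meets every $X_e$, and $W\subseteq S_B$, then*
$$f(U,W)\ge|D|+f\Big(U\cup\bigcup_e X_e,\ W\cap\bigcap_e Y_e\Big).$$

*Proof.* Part (a) follows from Lemma 2 and minimality.

For (b), process the edges in nondecreasing order of $|X_e|$. Starting from $(U,W)$, replace the current pair $(U',W')$ by $(U'\cup X_e,W'\cap Y_e)$. Just before this step, $a_e\notin U'$ and $b_e\notin W'$, by (a) and because both vertices are large. Also $f(U'\cap X_e,W'\cup Y_e)\ge k$ by (3). So (4) shows that the step lowers $f$ by at least one. ∎

**Corollary 4.** *Let the edges of $D\subseteq F^+$ have pairwise compatible certificates $(X_e,Y_e)$.*

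(a) *If $r\in S_B$ lies in every $Y_e$, then $g\ge|D|+k+x(B-r)$.*

(b) *If $K\subseteq A$ misses every $X_e$ and $S_A\not\subseteq K$, then*
$$g\ge|D|+\min\{k,|K\setminus I|\}+x(K)+x(B\setminus N(K\cap S)).$$

*Compatibility is automatic in (a), and also in (b) when $|K|\ge k$.*

*Proof.* Shrinking the $X_e$ to minimal sides preserves all hypotheses. Each still contains a small vertex, so Lemma 3(b) applies to the following pairs.

For (a), take $U=S_A$ and $W=(I\cap B)\cup\{r\}$. Then $f(U,W)=g-x(B-r)$, and the final pair has $f\ge k$.

For (b), take $U=S_A\setminus(K\setminus I)$, which is nonempty. Obtain $W$ from $S_B$ by deleting the vertices outside $N(K\cap S)$ with $x>0$. No edge joins the two deleted sets, so
$$f(U,W)=g-x(K)-x(B\setminus N(K\cap S)).$$
The final pair has $f\ge k$ if its second set is nonempty, and $f\ge|K\setminus I|$ otherwise. ∎

**Lemma 5.** *Let $X^*$ be a smallest side among all sides of edges in $D\subseteq F$, and suppose $X^*\subseteq A$. Then $D$ has a partition $D_1\cup D_2$ such that each edge of $D_1$ has an $A$-side disjoint from $X^*$, and each edge of $D_2$ has an $A$-side containing $X^*$.*

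*Proof.* Put the edge defining $X^*$ in $D_2$. Let $(X,Y)$ be a certificate of another edge, with $X\cap X^*\ne\emptyset$. Then $|X\cup X^*|\le|X|+|Y|-1=\nu-k$, so Lemma 2 applies. Its first outcome would give a side smaller than $X^*$, so the second holds. ∎

**Lemma 6.** *Let $X$ be an $A$-side of $ab\in F$, and let $Q=X-a$. Suppose that exactly $j$ edges of $F$ at $a$ have a $B$-side contained in $L$. Then $|N(Q)\cap S|\ge k+1-j$. If $|Q|\le2$, then $|N(Q)\cap S|\ge k+1$.*

*Proof.* The small neighbours of $a$ lie in $N(Q)$. For each large neighbour $b'\ne b$, choose a $B$-side of $ab'$. By Lemma 1, these sides are pairwise disjoint and lie in $N(Q)$. They contain no small neighbour of $a$, and all but at most $j$ of them contain a small vertex.

If $|Q|\le2$, each of these sides has size two, by Lemma 1. Its vertex other than $b'$ then forms a tight set, and so is small. ∎

## 3. Bad edges and the general bound

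Call a tight subset of $L_A$ or $L_B$ *heavy*, and call a minimal heavy set a *core*. An edge of $F$ is *inner* for a heavy set $Z$ if it has a side contained in $Z$. For heavy $Z$, let

- $h(Z)=|N(Z)\cap L|$;
- $\gamma(Z)$ be the number of cores contained in $Z$;
- $z(Z)$ be the number of isolated vertices of $F$ in $Z$;
- $t(Z)$ be the number of inner edges.

**Lemma 7.** *Let $Z$ be heavy, and write $h,\gamma,z$ for its parameters.*

(a) *If a heavy set $Z'$ meets $Z$, then $Z\cap Z'$ and $Z\cup Z'$ are heavy.*

(b) *For $b\in N(Z)\cap L$, either all edges from $b$ to $Z$ are inner, or at least two are.*

(c) *Cores are pairwise disjoint, have at least two vertices, and consist of isolated vertices of $F$. Each $b\in N(Z)\cap L$ is on at most $\gamma$ inner edges. Thus $z\ge2\gamma$ and $t(Z)\le h\gamma$. If $\gamma=1$, the edges of $F$ meeting $Z$ form a matching.*

(d) *If $h\ge1$, then $z+1\le(k-1)(k-h)$. Always $h\le k-1$, and $h\le k-2$ if $k\le4$.*

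*Proof.* Say $Z\subseteq L_A$.

(a) We have $\nu-|Z\cup Z'|\ge|S_A|\ge k+1$. Apply (4) to $(Z,Z^\circ)$ and $(Z',Z'^\circ)$. Both resulting pairs have $f=k$, and therefore $Z^\circ\cap Z'^\circ\ne\emptyset$. Neither pair spans an edge, so both sets are tight.

(b) Suppose that $b$ has $d_1$ inner and $d_2\ge1$ other edges to $Z$. Put $y=|Z^\circ|$, so that $|A\setminus Z|=k+y$. Choose a certificate $(X,Y)$ for each non-inner edge. By Lemma 2 it is incompatible with $(Z,Z^\circ)$, so $|X\setminus Z|\ge y+1$. These sets $X$ are pairwise disjoint by Lemma 1, and contain no neighbour of $b$ outside $Z$. Therefore
$$d_2(y+1)+(k+2-d_1-d_2)\le k+y,$$
which gives $d_1\ge2$.

(c) Cores are disjoint by (a), and a single large vertex is not tight. If an edge of $F$ met a core, (b) would give an inner edge $ab$ with a side $X$ in that core. Then $X-a$ would be a smaller heavy set.

Sides in $Z$ of distinct inner edges at $b$ are disjoint, and each contains a core. If $\gamma=1$, then by (b) each $b$ has exactly one edge to $Z$, and this edge is inner. Inner edges have distinct ends in $Z$, by Lemma 1 and $|Z|\le\nu-k$.

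(d) Let $R=N(Z)\cap S$. It is nonempty by (c), and $|R|=|Z|+k-h$. Let $c_Z$ be the number of components of the forest induced by $Z\cup(N(Z)\cap L)$. Then
$$e(Z,R)\ge(k+2)|Z|-(|Z|+h-c_Z).$$
Consequently,
$$k\le f(A\setminus Z,R)=(k+1)|R|-e(Z,R)+|Z|-|R|\le k(k-h)+h-c_Z.$$
Thus $c_Z\le(k-1)(k-h)$. If $h\ge1$, then $c_Z\ge z+1\ge3$.

It remains to exclude $k=4$, $h=3$. In that case $z=2$ and $\gamma=1$, so (c) gives $c_Z=5$, contrary to $c_Z\le3$. ∎

Let $\Gamma$ be the total number of cores, so that $c\ge2\Gamma$. The maximal heavy sets are pairwise disjoint, and every bad edge is inner for one of them. Hence
$$t\le(k-1)c/2,\qquad\text{and}\qquad t\le(k-2)\Gamma\ \text{ if }k\le4.\tag{5}$$

Choose a certificate $(X,Y)$ for each good edge. Those with $|X|\le|Y|$ are pairwise compatible, and the others are pairwise compatible in the mirror sense. Corollary 4(b) and its mirror, with $K=\emptyset$, give $2g\ge|F^+|+x(S)$. By (2),
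$$\Phi\ge c-t+x(S).\tag{6}$$

**Proof of Theorem B for $k\ge5$.** By (1), (5) and (6),
$$s\le2e(S)+c+t\le\tfrac{k+1}{2}\,(e(S)+c).$$
Since $m-n=ks-e(S)-c$, the first bound follows. The second follows from
$$k(2s-n)\ge2(e(S)+c)-s\ge-\tfrac{k-3}{k+1}\,s.\qquad∎$$

## 4. Proof of Theorem B for $k=3,4$

It suffices to prove $\Phi>2k$. Then (1) gives $2s-n>2$, and $n$ is even.

If $L=\emptyset$, then $\Phi=kn$, so assume $L\ne\emptyset$. By Lemma 7, $t(Z)\le z(Z)$ for every heavy set $Z$. If $F$ has an edge, then
$$c-t\ge1+\sum_Z\big(z(Z)-t(Z)\big),\tag{7}$$
where the sum is over the maximal heavy sets. In all cases $c-t\ge1$. By (6), we may assume $x(S)<2k$. By (2),
$$\Phi=(2g-|F^+|)+(c-t),\tag{8}$$
so we are also done whenever $2g-|F^+|\ge2k$.

### Step 1: a maximal heavy set with $t(Z)=z(Z)$

Suppose that such a set exists, say $Z\subseteq A$. Then $k=4$, $N(Z)\cap L=\{b_1,b_2\}$, and $z(Z)=2\gamma(Z)$. Each $b_i$ is on $\gamma(Z)$ inner edges, with pairwise disjoint sides that contain one core each.

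Fix a core $C\subseteq Z$. Let $K$ be the union of the two sides containing $C$, one for each $b_i$. Then $K$ is heavy and $\gamma(K)=1$. By Lemma 7(c), each $b_i$ has exactly one neighbour $a_i$ in $K$, and $a_1\ne a_2$. The other vertices of $K$ are isolated in $F$, so they lie in cores. Thus $K=C\cup\{a_1,a_2\}$, where $|C|=2$.

The set $N(K)$ contains exactly six small vertices. Each vertex of $C$ is adjacent to all six, and each $a_i$ to at least five. So there is a set $R$ of four small vertices adjacent to all of $K$. Each $y\in R$ has exactly one further neighbour $v(y)$. Since $\nu>|N(K)|=8$, we have $|N(R)|\ge8$, so the four vertices $v(y)$ are distinct.

No $v(y)$ lies in a core $C'$. Otherwise $C'$ would miss $K$, the vertex $y$ would have only one neighbour in $C'$, and $C'-v(y)$ would be heavy.

For each edge of $F$, choose a certificate $(X,Y)$ with $X$ inclusion-minimal. Put the edge in $D_1$ if $X\cap K=\emptyset$, and in $D_2$ otherwise.

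- For an edge of $D_2$, we have $Y\cap R=\emptyset$.
- For an edge $ab$ of $D_1$, we have $R\subseteq Y$. Indeed, if $y\in R\setminus Y$, then $v(y)\in X-a$, and $(X-v(y),Y\cup\{y\})$ is a certificate with a smaller $A$-side.

By Lemma 3(a) and its mirror (after shrinking sides), the $A$-ends of $D_1$ and the $B$-ends of $D_2$ are $|F|$ distinct vertices. Exactly $c$ large vertices remain. They include all vertices of cores and all large neighbours of $R$. Counting the cores, $a_1$, and the vertices $v(y)$ with $y\in R\cap I$, we get
$$c\ge2\Gamma+1+|R\cap I|\ge t+1+|R\cap I|.$$

Apply Corollary 4(a) to $D_1\cap F^+$, and the mirror of Corollary 4(b) to $D_2\cap F^+$ and the set $R$. This gives $2g-|F^+|\ge4+|R\setminus I|$. By (8), $\Phi\ge9$.

From now on, assume that $z(Z)>t(Z)$ for every maximal heavy set $Z$.

### Step 2: short sides

Call a side of a good edge *short* if it has fewer than $k$ vertices. Consider a short side, say $Q\cup\{a\}\subseteq A$, where $a\notin Q$ is the end of the edge. By Lemma 6, $N(Q)$ has at most $|Q|-1$ large vertices. There are three possibilities.

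- $Q=\{q\}$. Then $x(q)=k$.
- $k=4$ and $Q$ consists of two small vertices. Then each has $x\ge3$.
- $k=4$ and $Q=\{q,p\}$, with $q$ small and $p$ large. Then $N(p)=N(Q)=N(q)\cup\{b'\}$ for some $b'$, and $Q$ is a side of $pb'$. By Lemma 1, every other edge at $p$ has a $B$-side of size one, so it is not in $F$. Hence $x(q)=4$.

So $x$ sums to at least $k$ on each short side, and every small vertex of a short side has $x\ge3$. Since $x(S)<2k\le8$, any two short sides share a small vertex, and at most two vertices have $x\ge3$. Therefore, if short sides exist, they all contain a common small vertex $q$. Say $q\in A$ for the rest of this step. Then every $B$-side of a good edge has at least $k$ vertices.

Suppose that $q$ lies in a tight set $K$ of size $k-1$. Let $D_2$ consist of the good edges having a side that contains $q$, and let $D_1=F^+\setminus D_2$. Let $(X,Y)$ be a certificate of $e\in D_1$. As $|Y|\ge k$, it is compatible with $(K,K^\circ)$.

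If $X$ met $K$, then $X\cap K$ or $X\cup K$ would be a side of $e$, by Lemma 2. The first would be short, so either would contain $q$. Hence $X\cap K=\emptyset$.

If $|Y\cap N(K)|\le k-1$, then $X\cup K$ and $Y\setminus N(K)$ are nonempty, have total size at least $\nu-k+1$, and span no edge other than $e$. By (3), they form a certificate of $e$, which is impossible. Thus $|Y\cap N(K)|\ge k$.

Since $|N(K)|=2k-1$, the $B$-sides of the edges of $D_1$ pairwise intersect. Corollary 4(b) gives $g\ge|D_1|+1+x(q)\ge|D_1|+k$. The mirror of Corollary 4(a) gives $g\ge|D_2|+k$, and we are done.

Suppose instead that there is no such $K$. Sides are tight, so $k=4$, every short side has the form $\{q,a\}$, and $\nu\ge9$. Such a side determines its edge. Two of them would have a union of size three with at most seven neighbours, which would be tight.

We may therefore assume that at most one good edge has a short side, and that $x(q)=k$ if there is one.

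### Step 3: conclusion

Let $D$ be the set of good edges without a short side. Suppose first that $D=\emptyset$. Corollary 4(a), applied to the empty set of edges, gives $g\ge k$. If $q$ exists, choosing $r\ne q$ in its colour class gives $g\ge2k$. In both cases $2g-|F^+|\ge2k$.

Otherwise, take $X^*,D_1,D_2$ from Lemma 5, naming the colour classes so that $X^*\subseteq A$. Write $Q=X^*-a$, where $a$ is the end of the edge defining $X^*$. As $|X^*|\ge k$, the certificates of $D_1$ are pairwise compatible. Choose $r\in Q\cap S$. The mirror of Corollary 4(a) gives
$$g\ge|D_2|+k+x(A-r).\tag{9}$$

Suppose that $q$ exists. Apply Corollary 4(b) to $D_1$, with $K=\{a,q\}$ if $q\in X^*$ and $K=\{a\}$ otherwise. Wherever $q$ lies, $x(q)=k$ is counted in that inequality or in (9). Hence $2g\ge|D|+2k+1=|F^+|+2k$, and we are done.

So assume $D=F^+$, and put $w=|Q\setminus I|$. Apply Corollary 4(b) to $D_1$ and a set $K\subseteq X^*\setminus I$ of size $\min\{k,w+1\}$. With (9), this gives
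$$2g-|F^+|\ge k+\min\{k,w+1\}.$$
We may assume $w\le k-2$. Then $J=Q\cap I$ is nonempty, and $N(J)$ consists of at least $|J|+k$ large vertices. So $N(Q)$ has at most $w$ small vertices. By Lemma 6, at least $k+1-w$ edges at $a$ are inner for maximal heavy subsets of $B$.

Each such set $Z$ accounts for at most $\gamma(Z)$ of these edges, and $\gamma(Z)\le2(z(Z)-t(Z))$. Indeed, if $h(Z)=1$, then $z(Z)-t(Z)\ge\gamma(Z)$. If $h(Z)=2$, then Lemma 7(d) gives $z(Z)\le5$, so $\gamma(Z)\le2$. Now (7) and $k-w\le4$ give
$$c-t\ge1+\lceil(k+1-w)/2\rceil\ge k-w.$$
By (8), $\Phi\ge(k+w+1)+(k-w)=2k+1$. ∎

## 5. Constructions

A *gadget* is a bipartite graph with $k$ *terminals* in each colour class and the same positive number of *internal* vertices in each class. We require that no two terminals are adjacent, and that $|N(X)|\ge|X|+k$ for every nonempty set $X$ of internal vertices of one class. In particular, every terminal has a neighbour.

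The *edge gadget* has two adjacent internal vertices, each joined to all terminals of the other class. Two operations produce new gadgets.

**Gluing.** Identify the terminals of several gadgets. The result is a gadget, since a set $X$ as above has at least $|X|$ internal neighbours in its own gadget.

**Closing.** Take one terminal from each class, each of degree at least $k$. Make both internal, and attach a new pendant terminal to each. The result is a gadget: each closed vertex has at least $k+1$ neighbours, one of which is adjacent to no other vertex.

**Lemma 8.** *Glue at least $k+1$ gadgets having at least $2k$ internal vertices per class in total. The resulting graph is $k$-extendable. Deleting any edge created by an earlier closing destroys this property.*

*Proof.* Let $X\subseteq A$ and $Y\subseteq B$ be nonempty, with no edge between them. If either contains no terminal, the gadget property gives $|X|+|Y|\le\nu-k$.

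Otherwise, let them contain $i$ and $j$ terminals respectively, say with $i\ge j\ge1$. Consider one of the gadgets, with $p$ internal vertices per class. Let $X_0\subseteq X$ and $Y_0\subseteq Y$ be the parts internal to it.

If $X_0\ne\emptyset$, then $|X_0|+k\le p-|Y_0|+k-j$. The mirror inequality holds if $Y_0\ne\emptyset$. So in all cases
$$|X_0|+|Y_0|\le p-\min\{j,p\}.$$
Summed over the gadgets, the terms $\min\{j,p\}$ give at least $j+k$ if some $p\ge j$, and at least $2k$ otherwise. Both are at least $i+j$. Hence $|X|+|Y|\le\nu-k$.

Finally, consider a closed vertex. Let $X$ be the set of internal vertices in its class, in its gadget, just after the closing. Once the new edge at that vertex is deleted, $X$ has only $|X|+k-1$ neighbours, and the new terminal is not among them. ∎

An edge with a small end can never be deleted. So, to check minimality, we need only consider edges between large vertices.

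### Proof of Theorem C

**The example for $k\ge3$.** Take two copies of $K_{k,k+2}$. Join their larger classes by a perfect matching, and their smaller classes by a matching of size $k-2$. Let $X\subseteq A$ be nonempty.

- If $X$ meets both copies, then $N(X)=B$.
- If $X$ lies in a larger class, it has $|X|+k$ neighbours.
- If $X$ lies in a smaller class, it has at least $k+2+(|X|-2)$ neighbours, with equality for the whole class.

So the graph is $k$-extendable, and the last equality shows that it is minimal. Here $n=4k+4$, $m=2k^2+6k$ and $s=2k+4$. Thus $\Phi=2k+4$.

**A gadget $E$ for $k\ge5$.** Let the terminals be $\alpha_1,\dots,\alpha_k\in A$ and $\beta_1,\dots,\beta_k\in B$. Take internal vertices
$$H=\{w_1,w_2,a_1,\dots,a_{k-2}\}\subseteq A,\qquad R=\{y_1,\dots,y_{k+2}\}\subseteq B,$$
and the following edges:

- all edges between $H$ and $R$, except $a_iy_i$ for $i\le k-2$;
- $y_j\alpha_j$ for $j\le k$;
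- $a_i\beta_i$ and $y_i\alpha_{i+2}$ for $i\le k-2$.

Add a mirror copy $H'\cup R'$ on the same terminals, with the roles of $\alpha_i$ and $\beta_i$ exchanged. Finally, add the edges $y_{k+1}y'_{k+1}$ and $y_{k+2}y'_{k+2}$.

The vertices of $R\cup R'$ have degree $k+1$, and those of $H\cup H'$ have degree $k+2$. Both $\alpha_i$ and $\beta_i$ have degree two if $i\in\{1,2,k-1,k\}$, and degree three otherwise.

We check the gadget property for $X\subseteq H\cup R'$; the other class is symmetric. Singletons are clear, so let $|X|\ge2$.

- If $X\subseteq H$, it is adjacent to all of $R$ and to at least $|X|-2$ terminals.
- If $X\subseteq R'$, it is adjacent to all of $H'$ and to at least $|X|$ of the vertices $\beta_1,\dots,\beta_k,y_{k+1},y_{k+2}$.
- If $X$ meets both sets, then $X\cap H$ has at least $|X\cap H|+2$ neighbours in $R$, and $X\cap R'$ has at least $|X\cap R'|+k-2$ neighbours outside $R$.

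Deleting $a_i\beta_i$ leaves $\{w_1,w_2,a_i\}$ with only $k+2$ neighbours, and likewise in the mirror copy. Hence every graph obtained through Lemma 8 from copies of $E$ and edge gadgets, by gluing and closing, is minimal $k$-extendable.

Suppose that $p$ copies of $E$ and $\lambda$ edge gadgets are used. Each copy of $E$ has $4k+4$ internal vertices and $2k^2+8k-2$ edges, and closing does not change $m-n$. If all closed vertices and all final terminals are large, then
$$s=(2k+4)p+2\lambda,\qquad m-n=(2k^2+4k-6)p+(2k-1)\lambda-2k,$$
and therefore
$$\Phi=4k-2(k-4)p.\tag{10}$$

**The first family.** Glue $p\ge k+1$ copies of $E$. Then $m-n=\big(k-\frac3{k+2}\big)s-2k$.

**The second family.** Put $j=\lfloor(k-1)/3\rfloor$ and start with one edge gadget. We keep the terminals in $k$ pairs $(\alpha_i,\beta_i)$, with equal degrees in each pair. At the start of each round, all terminals have degree one or two. A round has two parts.

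1. Glue on $j$ copies of $E$, one at a time. Each time, assign the terminals of degree two in $E$ to four pairs of largest current degree. The terminal degrees continue to differ by at most one, and end in $[1+2j,\,k+1]$.
2. Close each pair as soon as it has degree $k+1$. Glue on edge gadgets, one at a time, until each of the $k$ pairs present at the start of the round has been closed. This uses at most $k-2j\le4j$ edge gadgets, and the new terminals have degree one or two.

After any number of rounds, glue on $k+1$ further edge gadgets. Lemma 8 applies. Every closed vertex has degree $k+2$, and every final terminal has degree $k+2$ or $k+3$. Thus $\rho\le2k$.

Also $\lambda\le4p+k+2$, so $s\le(2k+12)(p+1)$. By (1) and (10),
$$n-2s\ge\frac{2(k-4)p}{k}-6\ge\frac{k-4}{k(k+6)}\,s-8.\qquad∎$$

## 6. Proof of Theorem A

Let $k=2$. By (5), every edge of $F$ is good.

### The inequality

We show that $\Phi\ge8$, and that equality forces $x(S)=0$ and $I=\emptyset$. Put $P=2g-|F|-4$. Eliminating $c$ from (1) and (2) gives
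$$\Phi-8=2P-x(S)+|I|.\tag{11}$$

Suppose that $F$ has no edges. Apply Corollary 4(a) and its mirror, choosing in each class a small vertex $r$ with least $x(r)$. Since $|S_A|,|S_B|\ge3$, we obtain $P\ge\frac23x(S)$. Both claims follow from (11).

Otherwise, apply Lemma 5 to $D=F$. Write $Q=X^*-a$ as before, and put $P_i=g-|D_i|-2$, so that $P=P_1+P_2$. Choose $r\in Q\cap S$, outside $I$ if possible. By Lemma 6, $N(Q)$ has at least three small vertices, so $Q\not\subseteq I$. Hence $K=(X^*\cap L)\cup\{r\}$ has $|K\setminus I|\ge2$, and Corollary 4(b) gives
$$P_1\ge x(r)+x(B\setminus N(r)).$$

The chosen $A$-sides of $D_2$ contain $r$, so the corresponding $B$-sides miss $N(r)$. Also $N(r)\cap I=\emptyset$. Moreover $S_B\not\subseteq N(r)$, because the side paired with $X^*$ contains a small vertex. The mirrors of Corollary 4(a) and (b) now give
$$P_2\ge x(A-r),\qquad P_2\ge x(N(r)).$$
Adding these two inequalities to twice the one for $P_1$, and using (11), we obtain
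$$\Phi-8\ge|I|+x(r)+x(B\setminus N(r))\ge0.$$

Suppose that $\Phi=8$. Then $I=\emptyset$, so any $r\in Q\cap S$ may be chosen. For each such $r$,
$$P_1=x(r)=x(B\setminus N(r))=0,\qquad P_2=x(A-r)=x(N(r)).$$
We claim that $x(B)=0$. If $Q$ has a large vertex, this follows from Corollary 4(b) with $K=X^*\cap L$. Otherwise each vertex of $Q$ has exactly one small neighbour, while $N(Q)$ has at least three small vertices. So every vertex of $S_B$ lies outside $N(r)$ for some $r\in Q$, and the claim follows again. Consequently $P_2=0$ and $x(S)=0$.

### Equality implies $G\in\mathcal T$

Let $\Phi=8$. Then the edges of $G[S]$ form a perfect matching $M$ of $S$. Hence $g=|L_A|=|L_B|$, and $c=4$ by (1). We write edges of $M$ as $uv$, with $u\in A$.

Call a certificate $(X,Y)$ of an edge of $F$ *clean* if each $uv\in M$ has $u\in X$ or $v\in Y$. These cannot both hold.

**Claim 1.** *Every edge of $F$ has a clean certificate.*

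Shrink the $A$-sides of $D_1$ to minimal sides $X_e$, which still miss $X^*$. If $D_1\ne\emptyset$, apply Lemma 3(b) with $U=S_A\setminus X^*$ and $W=S_B$. Here $f(U,W)=g=|D_1|+2$, so the final pair has $f\le2$.

The first set of that pair misses $X^*$. Also $|X^*|\ge3$, since $N(Q)$ contains three small vertices and the two large neighbours of $r$. So the second set is nonempty: some small vertex lies in every $Y_e$.

The two large neighbours of this vertex lie in no $X_e$. The ends $a_e$ are $|L_A|-2$ distinct vertices. Hence every large vertex of every $X_e$ is one of these ends.

We prove cleanness by induction on $|X_e|$. Let $uv\in M$ with $v\notin Y_e$. Then $v$ has a neighbour in $X_e-a_e$. This neighbour is either $u$ or some $a_{e'}$. In the latter case $v\notin Y_{e'}$, and $X_{e'}\subsetneq X_e$ by Lemma 3(a). By induction, $u\in X_{e'}\subseteq X_e$.

The mirror argument applies to $D_2$, since $|D_2|=|L_B|-2$ and $r$ lies in all its chosen $A$-sides. This proves Claim 1.

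Choose any clean certificates $(X_e,Y_e)$ for $e\in F$, and put $M_e=\{uv\in M:u\in X_e\}$.

Fix $uv\in M$. Direct each $e\in F$ towards its $A$-end if $uv\in M_e$, and towards its $B$-end otherwise. By Lemma 1, every vertex has outdegree at most one. So each component of $F$ has exactly one sink, and all its edges point towards that sink.

The four large neighbours of $\{u,v\}$ are sinks, because $(X_e,Y_e)$ spans only $e$. So exactly one of them lies in each of the four components.

Form $T_i$ from the $i$th component by attaching each element of $M$, as a leaf, to its neighbour in that component. The non-leaves of $T_i$ have the same degrees as in $G$. By the orientation above, if $e\in F$ lies in $T_i$, then $M_e$ is the set of leaves on the side of its $A$-end. In particular, $M_e$ does not depend on the choice of clean certificate.

**Claim 2.** *For distinct $e,e'\in F$, one of the sets $M_e\cap M_{e'}$, $M_e\setminus M_{e'}$, $M_{e'}\setminus M_e$ and $M\setminus(M_e\cup M_{e'})$ is empty.*

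Otherwise $X_e\cap X_{e'}$ and $Y_e\cap Y_{e'}$ are both nonempty. Lemma 2 then gives a clean certificate of $e$ whose associated subset of $M$ is $M_e\cap M_{e'}$ or $M_e\cup M_{e'}$. Both differ from $M_e$, a contradiction. This proves Claim 2.

We now use Buneman's splits-equivalence theorem [9]. Suppose that a family of bipartitions of a finite set includes all those with a singleton part, and pairwise satisfies the condition of Claim 2. The theorem says that it is the family of leaf bipartitions defined by the edges of a unique tree without vertices of degree two.

Let $T$ be this tree for the bipartitions of $M$ defined by the edges of $T_1,\dots,T_4$. By uniqueness, each $T_i$ arises from $T$ by contracting the edges whose bipartitions do not occur in $T_i$.

It remains to check the bags. Let $w$ be a non-leaf of $T$ whose bag has $\alpha$ vertices in $A$. Each vertex of $G$ outside the bag belongs to one branch of $T$ at $w$: a small vertex through its leaf, and a large vertex through its connected preimage in $T$. No edge of $G$ joins different branches, and every branch contains an edge of $M$.

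For a nonempty proper set $J$ of branches, let $\delta(J)$ be its number of $B$-vertices minus its number of $A$-vertices. Plummer's theorem, applied to its $A$-vertices and then to its $B$-vertices, gives
$$(4-\alpha)+\delta(J)\ge2,\qquad \alpha-\delta(J)\ge2.$$
So $\delta(J)=\alpha-2$ for every such $J$. Since $\delta$ is additive and there are at least three branches, $\alpha=2$. Hence $G\in\mathcal T$.

### Every member of $\mathcal T$ is an extremal minimal brace

Root $T$ at a non-leaf. We show inductively that each non-root vertex $w$ yields a gadget whose terminals are the bag of its parent $w'$. A leaf yields an edge gadget.

At a non-leaf $w$, glue the gadgets of its children. There are at least two, so every terminal has degree at least two. In each $T_i$ where $ww'$ is not contracted, the images of $w$ and $w'$ have opposite colours. Both bags have two vertices of each colour, so these images of $w$ are equally divided between $A$ and $B$. Close them in pairs, taking the corresponding images of $w'$ as the new terminals.

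At the root we glue at least three gadgets, and $T$ has at least four leaves. By Lemma 8, the resulting graph is a brace. It is minimal, because every edge between large vertices was created by a closing. Finally, $2e(S)=s$ and $c=4$, so $\Phi=8$.

### The bound in terms of $n$

By (1), $2(2s-n)=\Phi+\rho\ge8$. Thus $s\ge n/2+2$, with equality exactly when $G\in\mathcal T$ and all non-leaves of all the $T_i$ have degree four.

Contracting a connected set of non-leaves of $T$ produces a vertex of degree $2+\sum(d_T(w)-2)$, where the sum is over that set. So, in the equality case, the edges contracted to form $T_i$ are a perfect matching of the forest induced by the degree-three vertices of $T$. A forest has at most one perfect matching. Hence the four trees $T_i$ coincide, and $G$ arises from this common tree without contractions. ∎
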